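# Subdiffusive heating and ballistic spreading in disordered chains of coupled McMillan maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of coupled McMillan maps show a mean square displacement growing with an exponent between 0.6 and 0.7, and this has been proposed as an analogue of subdiffusive spreading in the disordered Klein–Gordon chain. We prove that the exponent is 2/3 in a finite chain once a single overall phase is given an arbitrarily weak random jitter. Subdiffusion persists when the jitter decays like $n^{-\beta}$, for any $\beta<1/2$. For arbitrarily weak noise that also mixes the modes, we obtain the exact prefactor and limit law. For the infinite chain, with no noise and with the parameters of the simulations, we prove that single-site excitations spread ballistically and determine their speed. The maps therefore heat subdiffusively, but do not reproduce Klein–Gordon spreading.

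## 1. Introduction

In a disordered linear chain a wavepacket stays localized forever [1]. Whether nonlinearity frees it has long been debated. Simulations of the Klein–Gordon (KG) chain give a second moment $m_2\sim t^{1/3}$ [2,3], while rigorous work points to a slower asymptotic regime [4,5].

Antonopoulos, Bountis and Drossos [6] proposed studying this question with coupled McMillan maps (CMM), which are much cheaper to iterate. They took chains of up to 100 maps, each with a saddle at the origin, and parameters $K_j$ drawn from $[1.2,1.6]$. For couplings $\epsilon$ between 0.1 and 0.29 they measured a mean square displacement (MSD) proportional to $n^\gamma$, with $\gamma\approx0.6$–$0.68$. They concluded that the maps can model KG subdiffusion. The evidence is numerical, and we know of no later derivation of $\gamma$ or proof that $\gamma<1$.

Two questions are involved: how fast the amplitude of a finite chain grows, and how fast an excitation travels along a long chain. In the present paper we treat both.

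- With arbitrarily weak, even vanishing, jitter of one phase, the finite chain is subdiffusive. If the jitter does not vanish too quickly, its exponent is $2/3$ for every size, coupling $0<\epsilon\le1/2$ and choice of nonzero $K_j$ (Theorem 1).
- With arbitrarily weak mode-mixing noise, the MSD is asymptotic to an explicit multiple of $n^{2/3}$ (Theorem 2).
- In the deterministic infinite chain, excitations travel at an explicit positive speed (Theorem 3).

The noise in Theorems 1 and 2 cannot itself change the amplitude, but our proofs need it. We do not prove subdiffusion for the noise-free finite chain.

Section 2 introduces the variables and the basic estimate, and Sec. 3 recalls the KG results needed for comparison. Sections 4 and 5 treat finite and infinite chains, and Sec. 6 gives our conclusions.

## 2. Computation of the mean square displacement in normal mode variables

With $p_n=x_n-x_{n-1}$, the CMM equations of [6] read

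$$x_{n+1}+x_{n-1}=\epsilon\Delta x_n+f(x_n),\qquad f_j(s)=\frac{2K_js}{1+s^2},\tag{1}$$

where $\Delta$ is the lattice Laplacian and $f_j$ acts on site $j$. Here and in Sec. 4 the chain has $N\ge4$ sites and fixed ends, $0<\epsilon\le1/2$, and all $K_j\neq0$. Constants $c,C>0$ may depend on the chain, the noise and the initial ensemble, but not on time.

Let $\phi_k$ be an orthonormal basis with $\frac\epsilon2\Delta\phi_k=\cos\omega_k\,\phi_k$ and $0<\omega_k<\pi$. Put $y_n=\frac\epsilon2\Delta x_n-x_{n-1}$ and define canonical variables $a=u+iw\in\mathbb C^N$ by

$$u_k=(\sin\omega_k)^{1/2}\,\phi_k\cdot x,\qquad w_k=(\sin\omega_k)^{-1/2}\,\phi_k\cdot y .$$

The vectors $e_j=\big((\sin\omega_k)^{-1/2}\phi_k(j)\big)_k$ form a basis of $\mathbb R^N$, and $x(j)=e_j\cdot u$. Equation (1) becomes $a_{n+1}=\Lambda\Phi(a_n)$, where

$$\Lambda=\operatorname{diag}(e^{-i\omega_k}),\qquad \Phi(a)=a+iF(u),\qquad F(u)=\sum_jf_j(e_j\cdot u)\,e_j .$$

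The kick $F$ is bounded, and $\Phi$ preserves volume. We write $R=|a|$ and $R_n=|a_n|$.

The initial point has a bounded density $\rho_0$ with compact support, for instance uniform on a tiny cube near the origin. The MSD is $M_n=\mathbb E|a_n-a_0|^2$. Measuring distances in $(x,p)$ instead changes it by at most a constant factor.

A kick is of order one only when some $|x(j)|\lesssim1$, which happens a fraction $1/R$ of the time. Uncorrelated kicks would give $dR^2/dn\sim1/R$, hence $\gamma=2/3$. To turn this heuristic into a theorem, we consider

$$a_{n+1}=e^{i\theta_n}\Lambda\Phi(a_n).\tag{2}$$

The angles $\theta_n$ are independent of each other and of $a_0$. We assume that, for some $g>0$ and $\beta\ge0$,

$$1-|\mathbb Ee^{il\theta_n}|^2\ge g\min(1,l^2\eta_n^2),\qquad \eta_n=(n+1)^{-\beta},\quad l\in\mathbb Z.\tag{3}$$

Gaussian angles of standard deviation $s\eta_n$ satisfy (3) for every $s>0$. For $\beta=0$, so does any fixed law with an absolutely continuous part, even if $\theta_n=0$ with probability close to one. The factor $e^{i\theta_n}$ is symplectic, and it preserves every mode action and every relative phase.

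Let $\Pi$ denote averaging over the circle $\{e^{i\theta}a\}$, and let $v_l$ be the Fourier coefficients of a real function $v$ on it. For $0<\eta\le1$ put

$$d_l=\min(1,l^2\eta^2),\qquad \mathcal Dv=\sum_ld_l|v_l|^2,\qquad J=F\cdot w,\qquad\Theta=R+\eta^{-2}.$$

**Lemma 1.** There is $c_0>0$ such that on every circle, whenever $0\le\chi\Theta\le c_0$,

$$2\chi\,|\Pi(Jv^2)|\le\tfrac g2\mathcal Dv+C\chi^2\Theta\,\Pi v^2.\tag{4}$$

Moreover $\Pi|F|^2\ge c\min(R^2,R^{-1})$. The constants do not depend on $\eta$.

*Proof.* On the circle, $e_j\cdot u=\alpha\cos t$ and $e_j\cdot w=\alpha\sin t$, where $\alpha=|e_j\cdot a|$ and $t$ is a translate of $\theta$. Site $j$ contributes to $J$ the term

$$-K_j\frac d{dt}\log(1+\alpha^2\cos^2t)=-K_j\frac d{dt}\log|1+qe^{2it}|^2,\qquad q=\frac{\sqrt{1+\alpha^2}-1}{\sqrt{1+\alpha^2}+1}.$$

Expanding the logarithm gives $J_0=0$ and $|J_l|\le Ce^{-c|l|/(1+R)}$. Since $1/d_m\le1+(m\eta)^{-2}$, it follows that

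$$\sum_{m\ne0}|J_{l-m}|/d_m\le C\Theta\quad\text{for every }l.$$

Now $\Pi(Jv^2)=\sum_{l,m}J_{l-m}v_m\bar v_l$. By Cauchy–Schwarz, the terms with $l=0$ or $m=0$ total at most $C|v_0|\sqrt{\Theta\mathcal Dv}$. The other terms total at most $C\Theta\mathcal Dv$, because

$$2|v_lv_m|\le|v_l|^2d_l/d_m+|v_m|^2d_m/d_l.$$

Young's inequality gives (4).

The last claim follows from $|F|^2\ge c\sum_jf_j^2$, from $\Pi f_j^2\ge c\min(\alpha^2,\alpha^{-1})$, and from $\max_j|e_j\cdot a|\asymp R$. ∎

We now use exponential weights, in the spirit of Davies' method for heat kernels [7]. Let $\|\cdot\|$ be the $L^2$ norm and $\psi$ a function of $R$. Let $\rho'$ be the image of a compactly supported density $\rho$ under a step of (2) with $\eta_n\ge\eta$. Set

$$v=e^\psi\,(\rho\circ\Phi^{-1}),\qquad b=\psi-\psi\circ\Phi^{-1}.$$

Volume preservation gives $\|e^\psi\rho\|^2=\int e^{-2b}v^2\ge\|v\|^2-2\int bv^2$. By (3), $\|e^\psi\rho'\|^2\le\|v\|^2-g\int\mathcal Dv$. Hence

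$$\|e^\psi\rho'\|^2\le\|e^\psi\rho\|^2+\int\big(2bv^2-g\,\mathcal Dv\big).\tag{5}$$

**Lemma 2.** Let $r\ge1$ and $\Theta_n=r+\eta_n^{-2}$, and suppose $0<2\lambda\Theta_n\le c_0$. Put $\psi=\lambda R^2$ for $R\le r$ and $\psi=\lambda(2rR-r^2)$ for $R\ge r$. Then each of the first $n$ steps multiplies $\|e^\psi\rho\|$ by at most $e^{C_1\lambda^2\Theta_n}$, and a kick alone multiplies it by at most $C$. The same holds with $(F,\Lambda,\theta_n)$ replaced by $(-F,\Lambda^{-1},-\theta_n)$.

*Proof.* The weight is convex, with $\nabla\psi=\chi a$ and $\chi=2\lambda\min(1,r/R)$. Since $\Phi^{-1}(a)=a-iF$, convexity gives $b\le\chi J$. Also $|b|\le C\lambda r\le C$, so $\|v\|\le C\|e^\psi\rho\|$.

With $\eta=\eta_n$ we have $\chi\Theta\le2\lambda\Theta_n$ and $\chi^2\Theta\le4\lambda^2\Theta_n$. Inserting (4) into (5) proves the claim. The signs of $F$, $\omega_k$ and $\theta_n$ played no role. ∎

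## 3. Diffusion in the KG chain: earlier results

The disordered KG chain has a stable origin and a conserved positive energy. Its wavepackets can widen only by lowering their amplitude. The law $m_2\sim t^{1/3}$ refers to the distribution of this fixed energy over the sites. Random dephasing of normal modes is a standard device for testing such laws [8].

Rigorous results point to slower transport. De Roeck, Huveneers and Prośniak [4] proved that decorrelation times exceed every inverse power of the effective anharmonicity. De Roeck, Giacomin, Hannani and Huveneers [5] proved that, in chains with quartic coupling, the maximum of a wavepacket decays more slowly than any power of time.

The chain (1) has an unstable origin and no known conserved energy, so these arguments do not apply to it. Its MSD measures growth of amplitude, whereas $m_2$ measures distance along the chain. We therefore treat the two notions separately.

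## 4. Subdiffusion in finite chains of coupled symplectic maps

We begin with the weakest noise.

**Theorem 1.** Consider (2) under assumption (3).

(a) If $\beta<1/2$, then for $n\ge2$

$$M_n\le C\big[(n\log n)^{2/3}+n^{1/2+\beta}(\log n)^{1/2}\big].$$

Almost surely, $R_n^2$ obeys the same bound for all large $n$.

(b) If $\beta<1/6$, then for all large $n$

$$\frac1n\sum_{m\le n}M_m\ge\frac{c\,n^{2/3}}{(\log n)^{8/3}}.$$

Almost surely, $\max_{m\le n}R_m^2\ge c(n/\log n)^{2/3}$ for all large $n$.

Thus the motion is subdiffusive whenever the accumulated variance $\sum\eta_m^2$ grows like a positive power of $n$. For $\beta<1/6$ the time-averaged MSD is $n^{2/3+o(1)}$.

*Proof of (a).* If $\lambda r^2\ge1$, then $\|e^{-\psi}1_{R\ge r}\|\le Cr^Ne^{-\lambda r^2}$. Cauchy–Schwarz and Lemma 2 give

$$\mathbb P(R_n\ge r)\le Cr^N\exp(-\lambda r^2+C_1\lambda^2\Theta_nn).$$

Take

$$r^2=C_2\big[(n\log n)^{2/3}+n^{1/2+\beta}(\log n)^{1/2}\big],\qquad\lambda=\frac{r^2}{2C_1n\Theta_n}.$$

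This choice is admissible for large $n$, because $r^2=o(n)$. The exponent equals $-r^4/(4C_1n\Theta_n)$, so the probability is at most $n^{-3}$ if $C_2$ is large. Bounded kicks give $R_n\le Cn$, and the bound on $M_n$ follows. The almost sure bound follows from Borel–Cantelli.

*Proof of (b).* Let $r=c_1(n/\log n)^{1/3}$ and $\eta=\eta_{2n}$. Then $\eta^{-2}\le r$ for large $n$.

*Escape.* Discard an orbit as soon as a kick takes it outside the shell $S=\{r^{-1/2}\le R\le r\}$. Inequality (5) remains true for the surviving density, with $v$ multiplied by $1_S$. Use $\psi=\lambda R^2$ with $\lambda=\xi/r^2$, so that exactly

$$b=\lambda(2J-|F|^2).$$

Since $\Pi(v-\Pi v)^2\le\eta^{-2}\mathcal Dv$, Lemma 1 gives on $S$

$$\Pi(|F|^2v^2)\ge\tfrac12(\Pi|F|^2)(\Pi v)^2-C\,\Pi(v-\Pi v)^2\ge\frac cr\Pi v^2-Cr\,\mathcal Dv .$$

Combine this with (4), noting that $\lambda r\to0$. For a small fixed $\xi$, the integral in (5) is at most

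$$(C\xi^2-c\xi)\,r^{-3}\|v\|^2\le-c_2r^{-3}\|v\|^2.$$

Since $\|v\|\ge\|e^\psi\rho'\|$, each step divides $\|e^\psi\rho\|^2$ by at least $1+c_2r^{-3}$. The probability of surviving $n$ steps is therefore at most $Cr^N(1+c_2r^{-3})^{-n/2}$. This is less than $1/n$ if $c_1$ is small.

The density $\rho_m$ of $a_m$ never exceeds $\sup\rho_0$. Hence the probability of entering $\{R<r^{-1/2}\}$ by time $n$ is at most $Cnr^{-N}$. As $N\ge4$,

$$\mathbb P\Big(\max_{m\le n}R_m\le r\Big)\le Cn^{-1/4}.\tag{6}$$

Borel–Cantelli along powers of two proves the almost sure statement.

*Slow return.* Let $m\le n$ and $t\le t_0=c_3r^3/\log n$, and let $T$ be the transition operator from time $m$ to time $m+t$. It is a product of phase averages and kicks by $-F$, in which every kick but the last is followed by a phase average. So Lemma 2 applies to it. With $\lambda=C_3r^{-2}\log n$,

$$\mathbb P(R_m\ge r,\ R_{m+t}\le r/2)\le\sup\rho_0\,\|e^{-\psi}1_{R\ge r}\|\,\|e^\psi T1_{R\le r/2}\|\le Cr^{2N}e^{-\frac34\lambda r^2+C\lambda^2rt}.$$

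Choosing $C_3$ large and then $c_3$ small makes this at most $n^{-3}$.

Sum over $m$ and $t$ and use (6). With probability tending to one, $R$ exceeds $r/2$ during $\lfloor t_0\rfloor$ consecutive steps before time $2n$. Hence $\sum_{m\le2n}M_m\ge ct_0r^2$, which gives the claim. ∎

The proof used only that $\Lambda$ is unitary. It therefore also covers additional, independent dephasing of the individual modes.

If the noise mixes the modes as well, the logarithms and the time average can be removed. Let

$$a_{n+1}=O_n\Phi(a_n),\tag{7}$$

where the $O_n\in U(N)$ are independent of each other and of $a_0$, with a common smooth density $\nu$. These maps are symplectic and preserve $R$. The density may be supported as close to $\Lambda$ as we wish.

**Theorem 2.** For (7), put

$$D=\frac{\sqrt\pi\,\Gamma(N)}{2\,\Gamma(N+\frac12)}\sum_{j=1}^NK_j^2|e_j|.$$

Then $a_n/(9Dn)^{1/3}$ converges in distribution, with all moments, to the density proportional to $e^{-|a|^3}$. In particular, independently of $\nu$,

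$$M_n\sim\frac{\Gamma\big((2N+2)/3\big)}{\Gamma(2N/3)}\,(9Dn)^{2/3}.$$

The proof combines a corrector with Lamperti's method of moments [9]. Related scaling limits arise in stochastic acceleration [10].

*Proof. Drift on a sphere.* Let $\langle\cdot\rangle$ denote the average over $|a|=R$. The density of $e_j\cdot u$ is largest at zero, where it equals $c_N/(|e_j|R)$ with $c_N=\Gamma(N)/(\sqrt\pi\,\Gamma(N-\frac12))$. Two distinct such coordinates have joint density $O(R^{-2})$. Hence $\langle|F|\rangle=O(R^{-1}\log R)$, and $\langle|f_if_j|\rangle=O(R^{-2}\log^2R)$ for $i\neq j$.

We have $\int f_j^2=2\pi K_j^2$. Conditionally on $e_j\cdot u=s$, with $s$ fixed, the mean of $|w|^2$ is asymptotic to $NR^2/(2N-1)$. Dominated convergence gives

$$\langle|F|^2\rangle\sim\frac{2(2N-1)D}R,\qquad\langle J^2\rangle=\frac{\langle|F|^2|w|^2\rangle}N\sim2DR,\qquad\langle J\rangle=0.$$

Let $V=R^m$ with $m=3l$, $l\ge1$ an integer, and let $B=V\circ\Phi-V$. Taylor's formula reads

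$$B=mR^{m-2}\big(J+\tfrac12|F|^2\big)+\tfrac12m(m-2)R^{m-4}J^2+O(R^{m-3}|F|^3).$$

Therefore

$$\langle B\rangle=\big(9Dl\,(l-1+2N/3)+o(1)\big)R^{3l-3}.\tag{8}$$

*Corrector.* Write $Ph(a)=\int h(Oa)\nu(O)\,dO$. Since $U(N)$ is compact and connected, Doeblin's argument shows that $\nu^{*k}\to1$ exponentially in $C^1$. Define

$$h(a)=\int B(Oa)\sum_{k\ge1}\big(\nu^{*k}(O)-1\big)\,dO,\qquad\text{so that}\quad Ph=h-PB+\langle B\rangle .$$

From $|sf_j'(s)|\le|f_j(s)|$ we get $|B|+R|\partial_RB|\le CR^{m-1}|F|$ for large $R$. Angular derivatives of $h$ can be moved onto the kernel. Thus

$$|h|+R|\nabla h|\le CR^{m-2}\log R,$$

and consequently $|P(h\circ\Phi-h)|\le CR^{m-4}\log^2R$.

For $z_n=\Phi(a_n)$, which has modulus $R_{n+1}$, we obtain

$$\mathbb E\big[(V+h)(z_{n+1})-(V+h)(z_n)\mid z_n\big]=\big(\langle B\rangle+P(h\circ\Phi-h)\big)(z_n).\tag{9}$$

The right side is locally bounded and has the asymptotics (8).

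*Bounded sets are negligible.* The evolution of densities is an $L^2$ contraction. By the mean ergodic theorem, the time averages of $\rho_n$ converge in $L^2$ to a fixed point $\rho\ge0$, which is integrable by Fatou's lemma.

Averaging over $\nu$ strictly lowers the norm of any nonradial function. So $\rho$ is radial and $\Phi$-invariant. For $H=\sqrt{1+R^2}$, truncation and dominated convergence then give $\int(H\circ\Phi-H)\rho=0$. But $\langle H\circ\Phi-H\rangle>0$ for every $R>0$, by strict convexity and the symmetry $w\to-w$. Hence $\rho=0$, and the mean fraction of time spent in any ball tends to zero.

*Moments.* Summing (9) and using this fact gives $\mathbb ER_n^3\sim6NDn$. Induction on $l$ in (9) gives

$$\mathbb ER_n^{3l}\sim(9Dn)^l\,\frac{\Gamma(l+2N/3)}{\Gamma(2N/3)}.$$

These moments determine the Gamma law of shape $2N/3$.

Finally, for fixed $k$ we have $a_n=O_{n-1}\cdots O_{n-k}a_{n-k}+O(k)$. The product is independent of $a_{n-k}$ and has density $\nu^{*k}\to1$. The direction of $a_n$ is therefore asymptotically uniform and independent of its modulus, which identifies the limit. ∎

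## 5. Ballistic spreading in infinite chains of coupled symplectic maps

We now return to the deterministic equation (1), on $\mathbb Z$, with $0<\epsilon<1$. The $K_j$ are independent, with a common bounded density supported in $[K_-,K_+]\subset(1,\infty)$.

The linearization at the origin involves the Anderson operator $A=\epsilon\Delta+2K$, whose spectrum lies in $[2K_--4\epsilon,\,2K_+]$. Let $\mathcal N$ be its density of states. For $\cosh\sigma>K_+$, its Lyapunov exponent at energy $2\cosh\sigma$ is

$$\kappa(\sigma)=\int\log\frac{2\cosh\sigma-E}\epsilon\,d\mathcal N(E)>0.$$

We assume that some $\sigma_1>0$ satisfies

$$\cosh\sigma_1>K_+,\qquad(K_--2\epsilon)\cosh\sigma_1\ge2,\qquad\sigma_1\kappa'(\sigma_1)>\kappa(\sigma_1).\tag{H}$$

For $\sigma\ge\sigma_1$ we then have

$$\kappa''=\int\frac{4-2E\cosh\sigma}{(2\cosh\sigma-E)^2}\,d\mathcal N<0.$$

At infinity, $\kappa(\sigma)=\sigma+\log(1/\epsilon)+o(1)$ and $\sigma\kappa'-\kappa\to\log\epsilon<0$. So on $[\sigma_1,\infty)$ the ratio $\kappa(\sigma)/\sigma$ has a unique maximum, at some $\sigma_*>\sigma_1$, and decreases strictly beyond it. Put

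$$t_*=\kappa(\sigma_*)/\sigma_*=\kappa'(\sigma_*),\qquad v_*=1/t_*.$$

Take finitely supported initial data whose rightmost excited site is $0$, with $x_0(0)\ne0$. Up to one time step, this includes every nonzero single-site excitation. The distance reached by time $T$ is

$$L_T(\delta)=\max\Big\{L:\ \max_{n\le T}\sum_{j\ge L}x_n(j)^2\ge\delta^2\Big\}.$$

**Theorem 3.** Under (H) there is a nonrandom $\delta_0>0$ such that, for almost every disorder realization, all such initial data and all $0<\delta\le\delta_0$,

$$L_T(\delta)/T\to v_* .$$

In particular, $\max_{n\le T}\sum_jj^2x_n(j)^2\ge cT^2$ for large $T$. Condition (H) holds for $0.05\le\epsilon\le0.29$ whenever $[K_-,K_+]=[1.2,1.6]$ and $\mathbb EK_j=1.4$.

The speed is the one predicted by linear marginal stability [11]. For random Fisher–KPP equations the analogous formula is due to Gärtner and Freidlin [12], in a setting with a comparison principle. The selection theorems of Avery and Scheel [13] (see also the review [14]) dispense with that principle, but work near a stable coherent front. We assume nothing about the motion behind the front.

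*Proof.* Let $Y_j(E)$ solve $AY=EY$ on $j\ge1$, with $Y_0=0$ and $Y_1=1$. Then

$$Y_{j+1}=\epsilon^{-j}\prod_{i=1}^j(E-E_i),\tag{10}$$

where the $E_i$ are the eigenvalues of $A$ restricted to $[1,j]$. Their empirical distribution converges almost surely to $\mathcal N$. Hence $Y_j(2\cosh\sigma)=e^{\kappa(\sigma)j+o(j)}$ for all $\sigma\ge\sigma_1$.

For any sequence $X$, the Wronskian $W_j=\epsilon(X_jY_{j+1}-X_{j+1}Y_j)$ satisfies

$$W_0=\epsilon X_0,\qquad W_j-W_{j-1}=Y_j\,((E-A)X)_j.\tag{11}$$

*Step 1: upper bound.* We use the circle criterion of control theory [15] at each site. Let $\sigma\ge\sigma_1$, $E=2\cosh\sigma$ and $c_j=K_j-2\epsilon$. Write (1) as

$$x_{n+1}(j)+x_{n-1}(j)-c_jx_n(j)=(f_j-K_j\,\mathrm{id})(x_n(j))+\epsilon x_n(j+1)+\epsilon x_n(j-1),$$

and note that $|f_j(s)-K_js|\le K_j|s|$.

The causal inverse of the left side has symbol $(z+z^{-1}-c_j)^{-1}$, analytic in $|z|\le e^{-\sigma}$. For $z=e^{-\sigma+i\omega}$,

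$$|z+z^{-1}-c_j|^2=4\cos^2\omega-2Ec_j\cos\omega+c_j^2+E^2-4\ge(E-c_j)^2,$$

because $Ec_j\ge4$ by (H).

Fix $M$ and put $U_j=\big(\sum_{n=0}^Me^{-2\sigma n}x_n(j)^2\big)^{1/2}$. Parseval's identity and causality give, site by site,

$$(E-A)U\le e^\sigma|x_0|+|x_{-1}|.$$

The sequence $U$ is finitely supported. Taking the scalar product with $U$ bounds $\|U\|_{\ell^2}$ uniformly in $M$.

By (11), $U_jY_{j+1}-U_{j+1}Y_j\le U_0$. Dividing by $Y_jY_{j+1}$ and summing gives $U_j\le U_0Y_j\sum_{i\ge j}(Y_iY_{i+1})^{-1}$. Letting $M\to\infty$, we obtain

$$|x_n(j)|\le e^{\sigma n-\kappa(\sigma)j+o(j)}\quad(j\to+\infty),\tag{12}$$

uniformly in $n\ge0$. The choice $\sigma=\sigma_*$ proves $\limsup L_T/T\le v_*$.

*Step 2: the leading edge cannot cancel.* Let $\zeta_j(s)=f_j(s)-2K_js$, so that $|\zeta_j(s)|\le2K_+|s|^p$ for $1\le p\le3$. Put

$$X_j(z)=\sum_{n\ge0}x_n(j)z^n,\qquad Z_j(z)=\sum_{n\ge0}\zeta_j(x_n(j))z^n,\qquad E=z+z^{-1}.$$

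Then $(E-A)X=Z$ on $j\ge1$, so $W_j=\epsilon X_0+\sum_{i=1}^jY_iZ_i$ by (11).

Given $\sigma>\sigma_*$, the decrease of $\kappa(s)/s$ provides $s\ge\sigma_*$ and $1<p\le3$ with $ps<\sigma$ and $p\kappa(s)>\kappa(\sigma)$. For complex $z$ near $e^{-\sigma}$, (12) gives $|Z_i|\le e^{-p\kappa(s)i+o(i)}$. By (10), the growth rate of $|Y_i|$ there exceeds $\kappa(\sigma)$ by an arbitrarily small amount. Hence $W=\lim W_j$ exists and is analytic near the interval $(0,e^{-\sigma_*})$.

To see that $W\not\equiv0$, take $s$ large, $\xi>0$ small, and $0<z\le z_1=e^{-3s-\xi}$. Since $x_n(i)=0$ for $n<i$, we have $|Z_i|\le(z/z_1)^ie^{-3\kappa(s)i+o(i)}$. Also $0<Y_i\le(E/\epsilon)^{i-1}$. Thus

$$|Y_iZ_i|\le\frac\epsilon E\Big[\frac{1+z^2}\epsilon\,e^{3s+\xi-3\kappa(s)}\Big]^ie^{o(i)}.$$

The bracket is close to $\epsilon^2<1$. So the sum over $i$ is $O(z)$, and $W(z)\to\epsilon x_0(0)\ne0$ as $z\to0$.

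The zeros of $W$ are therefore isolated. For a dense set of $\sigma>\sigma_*$,

$$|X_j(e^{-\sigma})|+|X_{j+1}(e^{-\sigma})|\ge e^{-\kappa(\sigma)j-o(j)}.\tag{13}$$

*Step 3: arrival of the edge.* We claim that for every $\xi>0$ and all large $j$,

$$\max_{n\le(t_*+\xi)j}\big(|x_n(j)|+|x_n(j+1)|\big)\ge e^{-\xi j}.\tag{14}$$

Since $\kappa(s)/s=t_*+O((s-\sigma_*)^2)$, we can choose $s>\sigma_*$, and then $\sigma\in(\sigma_*,s)$ satisfying (13), such that

$$(1-\sigma/s)\xi+\sigma\kappa(s)/s>\kappa(\sigma).\tag{15}$$

Suppose (14) fails for infinitely many $j$. For $n\le(t_*+\xi)j$, interpolate the bound $e^{-\xi j}$ with (12) at $s$, using weights $1-\sigma/s$ and $\sigma/s$. These terms of the series in (13) then decay in $j$ at least at the rate on the left of (15).

By (12) at $\sigma_*$, the remaining terms decay at least at the rate $\kappa(\sigma_*)+(\sigma-\sigma_*)(t_*+\xi)$. This exceeds $\kappa(\sigma)$ by concavity. Both rates are larger than $\kappa(\sigma)$, contradicting (13).

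*Step 4: small solutions are slow.* Let $Q(i,j)=\sup|G(A)_{ij}|$, the supremum being over Borel functions with $|G|\le1$. For independent potentials with a common bounded, compactly supported density, the Kunz–Souillard localization bound [16] states that

$$\mathbb EQ(i,j)\le Ce^{-3\mu|i-j|}\quad\text{for some }\mu>0.$$

Call a site $s$ good if $\sum_{i\le s<j}Q(i,j)e^{2\mu(j-i)}\le M$, where $M\ge1$ is at least twice the mean of this sum. By Markov's inequality and the ergodic theorem, good sites have density at least $1/2$. Cut the chain after each good site, and let $P_\alpha$ project onto the $\alpha$-th block. Then

$$\|P_\alpha G(A)P_{\alpha'}\|\le Me^{-2\mu|\alpha-\alpha'|}\sup|G|.\tag{16}$$

Fix $\sigma=\min(\sigma_*,\mu/(4t_*))$. The equation $G_{n+1}+G_{n-1}-EG_n=\delta_{n0}$ has a solution with

$$|G_n(E)|\le e^{\sigma n}/(2\sinh\sigma)\qquad(n\in\mathbb Z,\ E\ge0).$$

For $E\le2\cosh\sigma$, take the solution that vanishes for $n\le0$. For $E=2\cosh s$ with $s>\sigma$, take $-e^{-s|n|}/(2\sinh s)$.

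Suppose $\liminf L_T(\delta)/T<v_*$, with $\delta\le1$. Then for some $0<v<v_*$ and arbitrarily large $T$, the tail on $j\ge L=\lfloor vT\rfloor$ has norm below $\delta$ for all $n\le T+1$.

Let $y$ equal $x$ on $\{j>L,\ 0\le n\le T\}$ and zero elsewhere. Then $y_{n+1}+y_{n-1}-Ay_n$ is the sum of three terms:

- the nonlinearity $\zeta(y_n)$;
- sources at the sites $L$ and $L+1$, for $0\le n\le T$, bounded by $\min(\delta,e^{\sigma_*(n-t_*L)+o(T)})\le e^{\sigma(n-t_*L)+o(T)}$;
- sources of norm at most $\delta$ at the times $T$ and $T+1$.

Since $y$ has finite support, it equals the convolution in time of this sum with $G_n(A)$.

Put $m_\alpha=\sup_ne^{-\sigma n}\|P_\alpha y_n\|$. Summing two geometric series gives

$$\sum_ne^{-\sigma n}\|P_\alpha\zeta(y_n)\|\le2K_+\sum_{n\in\mathbb Z}e^{-\sigma n}\min(\delta,m_\alpha e^{\sigma n})^3\le C\delta^2m_\alpha .$$

Let $\alpha_0$ be the block containing $L$, and set $\tau_\alpha=e^{-\sigma t_*L-\mu|\alpha-\alpha_0|}+e^{-\sigma T}$. By (16),

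$$m_\alpha\le C\delta^2\sum_{\alpha'}e^{-2\mu|\alpha-\alpha'|}m_{\alpha'}+e^{o(T)}\tau_\alpha,$$

with $C$ nonrandom. Since $\tau_{\alpha'}\le e^{\mu|\alpha-\alpha'|}\tau_\alpha$, there is a nonrandom $\delta_0$ such that $\delta\le\delta_0$ implies $m_\alpha\le e^{o(T)}\tau_\alpha$.

Take $v'\in(v,v_*)$ and $j=\lfloor v'T\rfloor$. At least $(j-L)/2-o(T)$ good sites lie between $L$ and $j$, and $\mu/2\ge2\sigma t_*$. For small $\xi$ and all $n\le(t_*+\xi)j\le T$, we obtain

$$|x_n(j)|+|x_n(j+1)|\le e^{o(T)}\Big(e^{\sigma[\xi j-t_*(j-L)]}+e^{\sigma[(t_*+\xi)j-T]}\Big)<e^{-\xi j}.$$

This contradicts (14), and so $L_T/T\to v_*$.

*Step 5: verification of (H).* The logarithm is operator concave and the inverse is operator convex. Jensen's inequality therefore compares $A$ with the ordered operator $\mathbb EA$. With $h=\cosh\sigma$ and $d=h-1.4$, it gives

$$\kappa\le\operatorname{arccosh}(1+d/\epsilon)\le\log(2+2d/\epsilon),\qquad\kappa'\ge\frac{\sinh\sigma}{\sqrt{d^2+2\epsilon d}}.$$

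For $0.05\le\epsilon\le0.1$, take $h=2$. Then $\sigma\kappa'>3.29>\log26\ge\kappa$.

For $0.1\le\epsilon\le0.29$, take $h=1/(0.6-\epsilon)\in[2,100/31]$. The ratio $d/\epsilon=h(h-1.4)/(0.6h-1)$ is convex in $h$, and its endpoint values give $\kappa<2.681$. It remains to show that

$$\Xi(h)=\sigma\sinh\sigma-2.681\sqrt{(h-1.4)(h-0.2-2/h)}$$

is positive. The first term is convex in $h$, since its derivative $1+\sigma\coth\sigma$ increases. The square root is a geometric mean of positive concave functions, so $\Xi$ is convex. At $h=100/31$ we have $\Xi>0.022$ and $0<\Xi'<0.004$. The tangent line there, and hence $\Xi$, is positive on the whole interval.

In both cases the first two conditions of (H) are immediate. ∎

## 6. Conclusions

We have separated the two phenomena that the CMM and KG analogy identifies.

In a finite chain the amplitude grows subdiffusively, because large orbits receive significant kicks only a fraction $1/R$ of the time. Under arbitrarily weak conservative noise the exponent is $2/3$, which lies within the range $0.6$–$0.68$ measured in [6]. It depends neither on the size of the chain nor on the disorder. In Theorem 2 the $K_j$ enter only through the prefactor.

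Along the chain, the same maps transport excitations ballistically. Theorem 3 needs no noise, and it covers the couplings and the disorder interval for which [6] reports subdiffusion. The unnormalized second moment reaches order $T^2$ by time $T$, whereas the KG simulations give $T^{1/3}$. In this regime the CMM chain is therefore not a model of subdiffusive wavepacket spreading.

The main open problem is to remove the noise from Theorem 1. This would require control of correlations between kicks in the deterministic map over very long times. We have also not addressed the $q$-Gaussian fits of [6], which concern sums along orbits.
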